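\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\git}{/\!\!/}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title[Hodge conjecture in arbitrary rank and degree]{Hodge conjecture for moduli spaces of semi-stable sheaves of arbitrary rank and degree over nodal curves}
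\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that moduli spaces of semi-stable sheaves over a nodal curve, with or without fixed determinant, have desingularizations whose Chow motives are generated by the normalization of the curve. The rank, the degree, and the numbers of nodes and components are arbitrary. If the normalization is very general, the generalized Hodge conjecture follows for all powers of these desingularizations. For an irreducible curve, the Hodge conjecture in all ranks is equivalent to the Hodge conjecture for the powers of the Jacobian of the normalization.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth complex projective variety. The \emph{Hodge conjecture} for $Y$ asserts that $H^{2p}(Y,\mb Q)\cap H^{p,p}(Y)$ is spanned by classes of subvarieties. The \emph{generalized Hodge conjecture} asserts that a rational Hodge substructure of $H^i(Y,\mb Q)$ contained in $F^cH^i(Y,\mb C)$ is supported in codimension $c$. Both hold for all powers of the Jacobian of a very general curve \cite{Haz}, and one may ask which other varieties attached to a curve inherit them.

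For the moduli space of rank $2$ bundles with fixed determinant of odd degree on a very general smooth curve, the Hodge conjecture is due to Balaji, King and Newstead \cite{BKN}. Smooth moduli spaces of higher rank, including parabolic ones, were treated by Biswas and Narasimhan \cite{BN}, del Ba\~no \cite{dB1} and Arapura \cite{Ara}. Del Ba\~no \cite{dB2} also studied the motive in rank $2$ and even degree. For singular curves, Dan and Kaur \cite{DK} proved the Hodge conjecture for a desingularization of the moduli space of rank $2$ sheaves with fixed determinant of odd degree, on a very general irreducible curve with one node. The recent cohomological computations of Das \cite{Das} also concern rank $2$, odd degree and one node. The purpose of this article is to remove the restrictions on the rank, the degree and the nodes. We know of no earlier result covering all ranks and degrees, even for a smooth curve.

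Let $X$ be a connected projective curve with at worst nodes, polarized by an ample line bundle, and let $C$ be its normalization. Write $\Jac(C)$ for the product of the Jacobians of the components of $C$. Let $U_X(\Phi)$ be the reduced moduli space of semi-stable pure one-dimensional sheaves with Hilbert polynomial $\Phi$ \cite{Sim}. For $r\ge1$ and a line bundle $L$ on $X$, let $U_X(r,L)$ be the closure, in the appropriate $U_X(\Phi)$, of the locus of stable vector bundles of rank $r$ and determinant $L$. We use this notation only when that locus is non-empty, which is automatic for $X$ irreducible of arithmetic genus at least $2$. By Sun's irreducibility theorem \cite{Sun}, this is the variety considered in \cite{DK} when $X$, $r$ and $L$ are as there. We prove:

\begin{thm}\label{thmA}
Let $U$ be either $U_X(r,L)$ or an irreducible component of $U_X(\Phi)$. There is a smooth projective variety $\wt U$ with a birational morphism to $U$ such that:
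\begin{enumerate}
\item the rational Chow motive of $\wt U$ is a direct summand of a finite sum of Tate twists of motives of powers of $C$;
\item if all powers of $\Jac(C)$ satisfy the Hodge conjecture (resp.\ the generalized Hodge conjecture), then so do all powers of $\wt U$.
\end{enumerate}
In particular, if $C$ is very general, all powers of $\wt U$ satisfy the generalized Hodge conjecture, whatever the number and position of the nodes.
\end{thm}

This is Theorem \ref{main} together with Corollary \ref{hodge}. The latter also gives the homological Hodge conjecture for the singular variety $U$ itself. For an arbitrary curve $C$, part (2) is conditional. The next result, proved as Theorem \ref{converse}, shows that the condition is necessary for the Hodge conjecture.

\begin{thm}\label{thmB}
Let $X$ be irreducible. Suppose that for infinitely many $r$, some desingularization of some $U_X(r,L)$ satisfies the Hodge conjecture. Then all powers of $\Jac(C)$ satisfy the Hodge conjecture.
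\end{thm}

The proof in \cite{DK} uses limit mixed Hodge structures and an explicit degeneration of smooth moduli spaces into two components. When rank and degree are not coprime, the nearby moduli spaces are themselves singular in general, and no modular desingularization is available in arbitrary rank. An abstract resolution does not help, since each blow-up adds the motive of an unknown centre.

We therefore work directly on $X$ and keep track of all the centres. Call a group action \emph{admissible} if the fixed locus of every reductive subgroup has its motive generated by $C$, in a sense made precise in \S\ref{s2}. In \S\ref{s3} we show that a projective quotient of a smooth admissible variety, with free general fibres, has a desingularization as in Theorem \ref{thmA}(1). The construction combines the blow-ups of Kirwan \cite{Kir2} with weighted blow-ups of the kind used by Buonerba \cite{Buo}; see also Bergh \cite{Ber}. Both are written as torus quotients, in the manner of W{\l}odarczyk \cite{Wlo}. What we add is that they preserve admissibility.

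We apply this to a variant of Bhosle's generalized parabolic bundles \cite{Bho}. The fixed loci are then moduli problems of the same kind on disjoint unions of copies of $X$. These are treated in \S\ref{s4} by a Harder--Narasimhan induction and by approximation with Quot schemes, an idea taken from \cite{BGL,BD}. The passage from mixed motives to Chow motives follows Hoskins and Pepin Lehalleur \cite{HPL}.

\medskip
\noindent{\bf Notation:} A variety is a reduced quasi-projective scheme over $\mb C$, possibly disconnected. Groups are linear algebraic, and reductive groups may be disconnected. Torsors are \'etale locally trivial. An \emph{affine fibration} is a Zariski locally trivial fibration in affine spaces. A \emph{stratification} is a finite partition into locally closed subsets, ordered so that the union of each initial segment is closed. Motives and cohomology have rational coefficients.

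\section{Preliminaries: Motives generated by a curve}\label{s2}

In this section we collect the facts on motives that we need, and introduce an invariant suited to approximation arguments. We refer to \cite{Voe,CD} for the general theory.

\begin{note}
Let $DM$ be Voevodsky's category of geometric motives over $\mb C$, and put $M\tw k:=M(k)[2k]$. A variety $Y$ has a motive with compact support $M^c(Y)$, written $M(Y)$ if $Y$ is projective. Chow motives are the direct summands of finite sums of objects $M(V)\tw k$ with $V$ smooth, projective and connected. We use the following.
\begin{enumerate}
\item[(M1)] For $Z\subset Y$ closed there is a triangle $M^c(Z)\to M^c(Y)\to M^c(Y\setminus Z)$. Also $M^c(Y\times Y')=M^c(Y)\otimes M^c(Y')$.
\item[(M2)] If $Y'\to Y$ is an affine fibration of rank $m$, then $M^c(Y')\cong M^c(Y)\tw m$. If it is finite, \'etale and surjective, then $M^c(Y)$ is a summand of $M^c(Y')$.
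\item[(M3)] If $P\to Y$ is a torsor under a connected group $K$ with Borel subgroup $K_0$, then $M^c(P/K_0)\cong M^c(Y)\otimes M(K/K_0)$.
\item[(M4)] For $Y$ smooth and projective, $\mr{Hom}(M(Y),M(V)\tw k)=\mr{CH}^{\dim V+k}(Y\times V)_{\mb Q}$.
\item[(M5)] A Chow motive lying in the thick triangulated subcategory generated by a set $S$ of Chow motives is a summand of a finite sum of objects of $S$.
\end{enumerate}
Here (M3) is the Leray--Hirsch theorem. The Chern classes of characters of $K_0$ generate the rational Chow ring of $K/K_0$. They define a morphism of motives over $Y$, which is invertible because it is so on an \'etale cover trivializing $P$. Property (M5) follows from Bondarko's theory of weight structures \cite[Theorem 4.3.2, Proposition 5.2.2]{Bon}.
\end{note}

Fix a smooth projective curve $C$, possibly disconnected. Let $\tw C$ be the class of summands of finite sums of motives $M(C^n)\tw k$, with $n\ge0$ and $k\in\mb Z$. It contains the motives of the symmetric powers of the components of $C$. It also contains the motive of any abelian variety isogenous to an abelian subvariety of a power of $\Jac(C)$ (see \cite{Sch}).

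\begin{defi}
For $n\in\mb Z$, let $\mc D_n\subset DM$ be the thick triangulated subcategory generated by $\tw C$ and by all $M(V)\tw k$ with $V$ smooth projective and $\dim V+k\le n$. Thus $\mc D_n\subset\mc D_{n+1}=\mc D_n\tw1$. For a variety $Y$, put
\[e(Y):=\inf\{n\mid M^c(Y)\in\mc D_n\}.\]
We call $Y$ \emph{$C$-generated} if $e(Y)=-\infty$.
\end{defi}

\begin{lem}\label{e}
\begin{enumerate}
\item We have $e(Y)\le\dim Y$. For $Z\subset Y$ closed, each of $e(Y)$, $e(Z)$, $e(Y\setminus Z)$ is at most the maximum of the other two. If $Z$ is also open, then $e(Z)\le e(Y)$.
\item If $Y'\to Y$ is an affine fibration of rank $m$, then $e(Y')=e(Y)+m$.
\item If $P\to Y$ is a $K$-torsor, then $e(Y)\le e(P)-\dim K$, with equality if $K$ is connected.
\item Products of $C$-generated varieties are $C$-generated.
\item If $Y$ is smooth, projective and $C$-generated, then $M(Y)\in\tw C$.
\end{enumerate}
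\end{lem}

\begin{proof}
Parts (1) and (2) follow from (M1), (M2) and resolution of singularities.

(3) By (M2) we may assume $K$ connected. By (M3) and the Bruhat decomposition we may assume it solvable, hence equal to $\mb G_a$ or $\Gm$. The first case is (2). In the second, put $M=M^c(Y)$. The associated line bundle gives a triangle $M\to M\tw1\to M^c(P)$, so $e(P)\le e(Y)+1$. Conversely, suppose $M^c(P)\in\mc D_{n+1}$. The cone of $M\tw{-j-1}\to M\tw{-j}$ then lies in $\mc D_n$ for every $j\ge0$. Since $M\tw{-j}\in\mc D_n$ for large $j$, we get $M\in\mc D_n$.

(4) Let $\mc D=\bigcap_n\mc D_n$ and $M\in\mc D$. For $N\in\tw C$ there is $b$ with $N\otimes\mc D_n\subset\mc D_{n+b}$ for all $n$, so $M\otimes N\in\mc D$. As $M$ is built from finitely many Chow motives, there is $a$ such that $M\otimes M(V)\tw k\in\mc D_{\dim V+k+a}$ for all $V$ and $k$. Hence $M\otimes\mc D_n\subset\mc D_{n+a}$ for all $n$, and $M\otimes\mc D\subset\mc D$.

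(5) Apply (M5) to $\mc D_{-1}$. The identity of $M(Y)$ factors through $N\oplus N'$, where $N\in\tw C$ and $N'$ is a sum of motives $M(V)\tw k$ with $\dim V+k<0$. By (M4), every morphism $M(Y)\to N'$ vanishes. So the identity factors through $N$.
\end{proof}

In particular, linear algebraic groups are $C$-generated, and so is the projectivization of a vector bundle over a $C$-generated variety.

\begin{rem}
For a stack $\mc X=[Y/\GL_n]$ with $Y$ a quasi-projective scheme, put $e(\mc X):=e(Y_{\mr{red}})-n^2$. This is independent of the presentation by Lemma \ref{e}(3), since the fibre product of two presentations is a torsor over each. Parts (1)--(3) of the lemma extend to such stacks by pulling back to a presentation. All finite type stacks below have this form, by the usual Quot scheme constructions.
\end{rem}

\section{Desingularization of good quotients}\label{s3}

In this section we resolve the singularities of a good quotient while controlling its motive.

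\subsection{Admissible actions}

\begin{defi}
A $G$-variety $Y$ is \emph{admissible} if $Y^H$ is $C$-generated for every reductive subgroup $H\subset G$, including the trivial one.
\end{defi}

Several properties are immediate. If $Z\subset Y$ is closed and invariant and two of $Y$, $Z$, $Y\setminus Z$ are admissible, so is the third. Admissibility passes to products and to invariant unions of connected components. It is preserved by restriction along any homomorphism $G'\to G$, and can be checked after such a restriction if the homomorphism is onto with reductive kernel. If $Y$ is admissible and $H$ is reductive, then $Y^H$ is admissible for the normalizer of $H$.

\begin{lem}\label{adm}
\begin{enumerate}
\item If $P$ is an admissible $G\times K$-variety and $P\to Y$ is a $G$-equivariant $K$-torsor, then $Y$ is an admissible $G$-variety.
\item For an equivariant vector bundle over an admissible variety, the total space, the complement of the zero section and the projectivization are admissible.
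\item If $Y\to G/K$ is equivariant and its fibre over the base point is an admissible $K$-variety, then $Y$ is admissible. In particular, a variety with finitely many orbits is admissible.
\item Let $\lambda:\Gm\to G$ have centralizer $G_\lambda$, and assume that each reductive subgroup of $G$ is conjugate into $G_\lambda$. Let $Y$ be a smooth $G$-variety on which the action of $\lambda$ extends to a morphism $\mb A^1\times Y\to Y$. If $Y^\lambda$ is admissible for $G_\lambda$, then $Y$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H\subset G$ be reductive.

(1) For $p\in P$ over $Y^H$, the stabilizer of $p$ in $H\times K$ is the graph of a homomorphism $\phi_p:H\to K$. As $H$ is linearly reductive, the scheme of such homomorphisms is a disjoint union of open $K$-conjugacy classes \cite{Bri}. So $Y^H$ is a finite disjoint union of open and closed subsets $Y_\phi$, indexed by conjugacy classes. The fixed locus in $P$ of the graph of $\phi$ is a torsor over $Y_\phi$ under the centralizer of $\phi$. Now use Lemma \ref{e}(3).

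(2) The $H$-fixed locus of the total space is a vector bundle over the $H$-fixed locus of the base. This proves the first two claims. The third follows from (1), after adding the scaling action of $\Gm$.

(3) Let $G\times K$ act on $G$ by left and right translations. The fixed locus of any subgroup is empty or a coset of a closed subgroup, so this action is admissible. If $W$ is the fibre, apply (1) to the $K$-torsor $G\times W\to Y$.

(4) We may assume $H\subset G_\lambda$. Then $Y^H$ is smooth and is contracted by $\lambda$ onto $(Y^\lambda)^H$. The contraction is an affine fibration over each connected component, by Bia{\l}ynicki-Birula's theorem \cite{BB}.
\end{proof}

\subsection{Semi-stable loci}\label{ssloci}

Let $G$ be connected reductive and let $T$ be a torus. Consider $G\times T$-equivariant morphisms $Y\to Y_0\to W$, where the first is projective, the second is affine, and $G$ acts trivially on $W$. A linearized relatively ample line bundle $\mc A$ defines a $T$-invariant open set $Y^{ss}$ of $G$-semi-stable points, with a good quotient $Y^{ss}\git G$. We will use the following repeatedly.
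\begin{enumerate}
\item[$(*)$] Suppose that $Y_0\to W$ is a good quotient by $G$. Then $Y^{ss}\git G$ is projective over $W$. If $G$ has finite stabilizers on $Y_0$ over an open set $W^\circ$, then every point of $Y$ over $W^\circ$ is semi-stable.
\end{enumerate}
The last assertion follows from the Hilbert--Mumford criterion, because no non-trivial one-parameter subgroup has a limit at such a point.

We also need the Hesselink--Kempf--Kirwan--Ness stratification; see \cite[\S\S12--13]{Kir1}, and \cite[\S2.1]{HL} for varieties projective over an affine one. It is defined by optimal one-parameter subgroups for a fixed invariant norm, so it is local on $W$ and $T$-invariant. For $Y$ smooth, it stratifies $Y\setminus Y^{ss}$ by varieties $G\times_{P_\lambda}S^+$. Here:
\begin{itemize}
\item $\lambda$ is a one-parameter subgroup of $G$, with parabolic subgroup $P_\lambda$ and Levi subgroup $G_\lambda$;
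\item $S$ is a connected component of $Y^\lambda$, disjoint from $Y^{ss}$;
\item $S^{ss}$ is the $G_\lambda$-semi-stable locus of $S$ for a power of $\mc A$ twisted by a character;
\item $S^+$ is the smooth variety of points whose limit under $\lambda$ lies in $S^{ss}$.
\end{itemize}

\begin{prop}\label{ss}
If $Y$ is smooth and admissible for $G\times T$, then so is $Y^{ss}$.
\end{prop}

\begin{proof}
We use induction on $\dim Y$, for all $G$ at once. We may assume that $Y$ is irreducible and $Y^{ss}\neq\emptyset$. For each stratum, $S$ is smooth, admissible for $G_\lambda\times T$, and of smaller dimension than $Y$. So $S^{ss}$ is admissible for $G_\lambda\times T$. Every reductive subgroup of $P_\lambda\times T$ is conjugate into this Levi subgroup. By Lemma \ref{adm}(4) and (3), the stratum is admissible for $G\times T$. Removing the strata from $Y$ proves the proposition.
\end{proof}

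\subsection{The desingularization}

\begin{thm}\label{res}
Let $G$ be reductive, and let $Y$ be a smooth irreducible admissible $G$-variety with a projective good quotient $U$. Suppose that $G$ acts freely over a non-empty open set $U^\circ\subset U$. Then there is a smooth projective variety $\wt U$ with $M(\wt U)\in\tw C$, and a birational morphism $\wt U\to U$ which is an isomorphism over $U^\circ$.
\end{thm}

\begin{proof}
Embed $G$ in some $\GL_n$ and replace $Y$ by $\GL_n\times_GY$. By Lemma \ref{adm}(3), we may thus assume that $G$ is connected.

By a \emph{model} we mean a torus $T$, a smooth irreducible admissible $G\times T$-variety (again written $Y$), and morphisms
\[Y\longrightarrow W=Y\git G\longrightarrow U_1=W\git T\longrightarrow U\]
with the following properties. The first two are good quotients. The third is projective and an isomorphism over $U^\circ$. The torus has finite stabilizers on $W$. Over $U^\circ$, the actions of $G$ on $Y$ and of $T$ on $W$ are free. The given variety is a model with $T=1$. We improve it in two steps.

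\smallskip
\emph{Step 1: making the action of $G$ free.}
By Luna's slice theorem \cite{Lun}, $Y$ is covered by finitely many saturated open sets, each of which is, \'etale locally on $W$, isomorphic to some $G\times_{G_y}V$. Here $Gy$ is a closed orbit, $G_y$ is reductive and $V$ is a representation. Compare closed subgroups of $G$ first by dimension and then by number of components, so that a proper subgroup is strictly smaller. The local description shows that the largest $G$-stabilizers are reductive and form finitely many conjugacy classes.

Let $H$ be one of them, and suppose $H\ne1$. Let $Z$ be the set of points with stabilizer conjugate to $H$. In $G\times_{G_y}V$ this set is empty unless $G_y$ is conjugate to $H$, and for $G_y=H$ it is $G\times_HV^H$. It follows that $Z$ is smooth and closed, and that $Z=G\times_{N_G(H)}Y^H$. It also follows that, for $z\in Z$, the group $G_z$ fixes no non-zero vector in the normal space to $Z$. The set $Z$ is $T$-invariant and has no points over $U^\circ$. It is admissible by Lemma \ref{adm}(3).

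Let $\wh Y$ be the blow-up of $Y$ along $Z$, with exceptional divisor $E$ and linearization $\mc O(-E)$. It is admissible by Lemma \ref{adm}(2), and hence so is $\wh Y^{ss}$ by Proposition \ref{ss}. By $(*)$, the quotient $\wh W=\wh Y^{ss}\git G$ is projective over $W$. By $(*)$ for the group $T$, it has a good quotient $U_1'$, projective over $U_1$. Nothing has changed over $U^\circ$.

Let $Y'$ be the complement of the zero section in the total space of $\mc O(E)$ over $\wh Y^{ss}$. Put $T'=T\times\Gm$, the new factor acting by scaling. Then $Y'$ is smooth, irreducible and admissible. It is affine over $\wh W$, so it has a good quotient $W'=Y'\git G$, with $W'\git\Gm=\wh W$. Locally on $\wh W$, a power of $\mc O(-E)$ has a nowhere vanishing $G$-invariant section. This gives a unit of non-zero weight on $W'$. Hence $\Gm$, and therefore $T'$, has finite stabilizers on $W'$. Over $U^\circ$ we have $Y'=Y\times\Gm$. So $Y'\to W'\to U_1'$ is a model.

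Away from $E$, the variety $Y'$ is open in $(Y\setminus Z)\times\Gm$. Its points over $E$ are non-zero normal vectors to $Z$, whose $G$-stabilizers are conjugate to proper subgroups of $H$. We have thus removed the conjugacy class of $H$ and introduced only smaller stabilizers. After finitely many repetitions, $G$ acts freely. Then $Y\to W$ is a torsor, and $W$ is a smooth admissible $T$-variety by Lemma \ref{adm}(1). From now on we consider models with $G$ trivial and $Y=W$.

\smallskip
\emph{Step 2: making the action of $T$ free.}
Only finitely many subgroups of $T$ occur as stabilizers on $W$. Let $\Gamma$ be one of largest order, and suppose $\Gamma\neq1$. Choose an embedding $\mu_n\subset\Gamma$ with $n>1$, and put $Z=W^{\mu_n}$. On $W/\mu_n$, write $\mc O_W=\bigoplus_{a=0}^{n-1}\mc O_a$, where $\mc O_a$ consists of the functions with $f(\zeta w)=\zeta^af(w)$. Let $s$ be the coordinate on $\Gm$, put $u=s^n$, and set
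\[\mc R:=\mc O_0\big[u,\ s^{-1}\mc O_1,\dots,s^{-(n-1)}\mc O_{n-1}\big]\subset\mc O_W[s^{\pm1}],\qquad\mc W:=\mr{Spec}_{W/\mu_n}\mc R.\]
The torus $T'=(T\times\Gm)/\mu_n$, with $\mu_n$ embedded diagonally, acts on the irreducible variety $\mc W$. The open set $\{u\ne0\}$ is $(W\times\Gm)/\mu_n=T'\times_TW$.

We describe the divisor $W_0=\{u=0\}$. Near a point outside $Z$, some $f\in\mc O_a$ with $a>0$ is invertible. The relation $(s^{-a}f)^nu^a=f^n$ then shows that $u$ is invertible. Near a point of $Z$ we may work \'etale locally on $W/\mu_n$. So we may take $W$ to be an affine space with coordinates $x_i\in\mc O_{a_i}$, where $0\le a_i<n$. Put $x_i'=s^{-a_i}x_i$. If $\sum b_ia_i=a+kn$ with $0\le a<n$, then
\[s^{-a}\prod x_i^{b_i}=u^k\prod(x_i')^{b_i}.\]
Thus $\mc R$ is the polynomial ring in $u$ and the $x_i'$. Consequently $\mc W$ and $W_0$ are smooth, and the inverse of the $\Gm$-action contracts $W_0$ onto its fixed locus, which is $Z$. By Lemma \ref{adm}(4), $W_0$ is admissible.

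Let $W'\subset\mc W$ be the complement of the common zero locus of the $s^{-a}\mc O_a$ with $a>0$. Then
\[W'=\big(T'\times_T(W\setminus Z)\big)\ \sqcup\ (W_0\setminus Z),\]
so $W'$ is admissible. Grade $\mc R$ by the exponent of $s$. The good quotient of $W'$ by $\Gm$ is $\mr{Proj}\bigoplus_{k\ge0}\mc R_{-k}$. It is projective over $W/\mu_n$, and isomorphic to it away from $Z$. By $(*)$ for $T/\mu_n$, the variety $W'$ has a good quotient by $T'$ which is projective over $U_1$ and unchanged over $U^\circ$.

The stabilizers on the first piece of $W'$ are those on $W\setminus Z$, and $\Gamma$ is not among them. Let $v\in W_0\setminus Z$ lie over $z\in Z$. Some $x_i'$ with $a_i>0$ is non-zero at $v$, so the stabilizer of $v$ in $\Gm$ has order at most $n-1$. Its stabilizer in $T\times\Gm$ maps into $T_z$ and contains the diagonal $\mu_n$. Hence
\[|T'_v|\le\frac{n-1}{n}\,|T_z|<|\Gamma|.\]
So $W'$ is a model with fewer stabilizers of order $|\Gamma|$, and none of larger order.

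After finitely many repetitions the torus acts freely. Then $W\to U_1$ is a torsor, so $U_1$ is smooth, projective and $C$-generated. By Lemma \ref{e}(5) we may take $\wt U=U_1$.
\end{proof}

\section{Framed bundles on the normalization}\label{s4}

In this section we show that a class of stacks of semi-stable objects is $C$-generated. The class is chosen to be closed under passage to Harder--Narasimhan factors and to isotypic components.

\subsection{Notation}\label{data}
Here $X$ is a polarized projective nodal curve, \emph{possibly disconnected}. Let $\pi:\wt X\to X$ be its normalization. We assume that each component $C_j$ of $\wt X$ is isomorphic to a component of $C$. A sheaf is called semi-stable if its restriction to each connected component of $X$ is zero or semi-stable. Fix a finite set $\Sigma\subset X$ containing the nodes and meeting each irreducible component. Let $D$ be the reduced divisor $\pi^{-1}(\Sigma)$.

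Fix ranks $\mathbf r=(r_j)$ and degrees $\mathbf d=(d_j)$, with $r_j\ge0$, and $d_j=0$ if $r_j=0$. For $p\in D\cap C_j$ put $V_p=\mb C^{r_j}$. Set
\[V=\bigoplus_{p\in D}V_p,\qquad A=\prod_{p\in D}\GL(V_p).\]
Let $A_1\subset A$ consist of the $(a_p)$ such that $\det a_p$ depends only on the component containing $p$. It is connected and reductive. Let $\Gr$ be the variety of subspaces $\Lambda=\bigoplus_{x\in\Sigma}\Lambda_x$ of $V$ with $\Lambda_x\subset\bigoplus_{\pi(p)=x}V_p$. It is a disjoint union of products of Grassmannians.

Let $\Bun$ be the stack of vector bundles $E$ on $\wt X$ of ranks $\mathbf r$ and degrees $\mathbf d$. Let $\mc B\to\Bun$ be the $A$-torsor of framings $\sigma=(\sigma_p:E_p\cong V_p)_{p\in D}$. Put $\Pic=\prod_{r_j>0}\Pic^{d_j}(C_j)$. Let $J$ be the corresponding product of the varieties of line bundles trivialized along $D\cap C_j$. Its factors are torsors under tori over Jacobians, so they are $C$-generated. The determinant $\mc B\to J$ is smooth, and $\mc B\to J\times_{\Pic}\Bun$ is an $A_1$-torsor.

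\begin{defi}
A \emph{datum} consists of $X,\Sigma,\mathbf r,\mathbf d$ as above, together with
\begin{itemize}
\item a $C$-generated variety $B$ with a morphism to $J$;
\item a smooth projective admissible $A_1$-variety $\Omega$ with an equivariant morphism $\omega\mapsto\Lambda(\omega)$ to $\Gr$.
\end{itemize}
Its stack is $\mc Y:=(B\times_J\mc B)\times\Omega$. A point $(b,E,\sigma,\omega)$ of $\mc Y$ defines a pure sheaf
\[F:=\ker\big(\pi_*E\xrightarrow{\ \sigma\ }V/\Lambda(\omega)\big),\qquad\pi_*E(-D)\subset F\subset\pi_*E.\]
These sheaves form a flat family. Let $\mc Y^{ss}$ be the open substack where $F$ is semi-stable.
\end{defi}

The group $A_1$ acts on $\sigma$ and $\omega$ without changing $b$ or $F$. An upper bound on the maximal slope of $F$ bounds the degrees of the subbundles of $E$ from above. Such a bound therefore defines an open substack of finite type. In particular, $\mc Y^{ss}$ is of finite type.

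\subsection{Approximation by Quot schemes}

\begin{lem}\label{approx}
For every $n\in\mb Z$ there is an open substack $\mc Y_0\subset\mc Y$ of finite type with $e(\mc Y_0)\le n$ and $\dim(\mc Y\setminus\mc Y_0)\le n$.
\end{lem}

\begin{proof}
The stack $\mc Y$ is an $A_1$-torsor over $(B\times\Omega)\times_{\Pic}\Bun$. So it suffices to treat $B\times_{\Pic}\Bun$, for any $C$-generated variety $B$ over $\Pic$. A subscript $B$ will denote base change from $\Pic$ to $B$.

Suppose first that $\wt X$ is connected of genus $g$, with rank $r>0$ and slope $\mu=d/r$. Let $\beta$ be the dimension of the fibres of $\Bun\to\Pic$. If $E$ has Harder--Narasimhan factors of ranks $n_i$ and slopes $\mu_1>\mu_2>\cdots$, put
\[\Delta(E):=\sum_{i<l}n_in_l(\mu_i-\mu_l).\]
This is twice the area between the Harder--Narasimhan polygon and its chord, so it is upper semi-continuous. The stratum of $E$ has codimension $\Delta(E)+(g-1)\sum_{i<l}n_in_l\ge\Delta(E)-r^2$. Tensoring with line bundles of degree $0$ shows that it has the same codimension in every fibre over $\Pic$. Fix $m>0$, and let $\mc U\subset\Bun$ be the finite type open substack where $\Delta<m+r^2$. Its complement has codimension at least $m$ in each fibre.

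Choose distinct points $y_1,\dots,y_m$ and a line bundle $\mc M$ of degree $t+2g-1$. Take $t$ so large that
\begin{itemize}
\item $t+\mu\ge m+r^2$ and $\ell:=d+r\deg\mc M\ge2gr$;
\item $H^1(E\otimes\mc M(-y_1-\dots-y_m))=0$ for all $E\in\mc U$.
\end{itemize}
Let $Q$ parametrize pairs $(E,\phi)$ with $E\in\Bun$ and $\phi:\mc O^r\to E\otimes\mc M$ injective. Dualizing identifies $Q$ with the Quot scheme of length $\ell$ quotients of $\mc O^r$, which is smooth and projective.

We claim that $Q_B$ is $C$-generated. A general diagonal one-parameter subgroup of $\GL_r$ stratifies $Q$ by affine fibrations over the products $\prod_{i=1}^r\mr{Sym}^{\ell_i}\wt X$ with $\sum\ell_i=\ell$ (see \cite{BGL}). The determinant is invariant, so it factors through these fibrations. Some $\ell_i$ is at least $2g$, and the Abel map of that factor is a projective bundle. Hence the base change of the product to $B$ is a projective bundle over the product of $B$ with the other factors. This proves the claim.

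Put $\rho=r\chi(E\otimes\mc M)$. The spaces $\mr{Hom}(\mc O^r,E\otimes\mc M)$ form a vector bundle $\mc V$ of rank $\rho$ over $\mc U$. The preimage $Q^\circ$ of $\mc U$ in $Q$ is open in $\mc V$. We show that
\begin{equation}\label{est}
\mc V\setminus Q^\circ\ \text{ and }\ Q\setminus Q^\circ\ \text{ have fibres of dimension at most }\beta+\rho-m\text{ over }\Pic.
\end{equation}
Evaluation at $y_1,\dots,y_m$ is surjective on the fibres of $\mc V$, and a non-injective $\phi$ is singular at each $y_i$. This proves the first assertion. For the second it is enough to check that
\[\Delta(E)-r\,h^1(E\otimes\mc M)\ge m+r^2\qquad\text{for }E\notin\mc U.\]
A semi-stable bundle of rank $k$ and slope $\nu$ has at most $k\max(0,\nu+1)$ independent sections. Put $I=\{l\mid\mu_l<-t\}$. By Serre duality, $h^1(E\otimes\mc M)\le\sum_{l\in I}n_l(-\mu_l-t)$. If $I$ is empty we are done. Otherwise we use
\[\Delta(E)\ge\sum_{i\notin I,\ l\in I}n_in_l(\mu_i-\mu_l)=r\sum_{l\in I}n_l(\mu-\mu_l),\]
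which gives $\Delta(E)-r\,h^1(E\otimes\mc M)\ge r\sum_{l\in I}n_l(\mu+t)\ge m+r^2$. This proves \eqref{est}.

By the claim, \eqref{est} and Lemma \ref{e}, we get
\[e(\mc U_B)+\rho=e(\mc V_B)\le\dim B+\beta+\rho-m.\]
Thus $e(\mc U_B)$ and the dimension of the complement of $\mc U_B$ are both at most $\dim B+\beta-m$. It remains to take $m$ large.

In general, take for $\mc U$, $Q$, $\mc V$ the products of these objects over the components with $r_j>0$, and add up the numbers $\beta$ and $\rho$. The estimate \eqref{est} passes to products. The claim follows by treating one factor at a time, and we conclude in the same way.
\end{proof}

\subsection{The Harder--Narasimhan induction}

\begin{prop}\label{HN}
For every datum, $\mc Y^{ss}$ is $C$-generated.
\end{prop}

\begin{proof}
We use induction on $\sum_{X_\alpha}\big(\sum_{\pi(C_j)\subset X_\alpha}r_j\big)^2$, where $X_\alpha$ runs over the connected components of $X$.

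\emph{Types.} Take a point of $\mc Y$. Let $0=F_0\subset\dots\subset F_l=F$ be the filtration that restricts on each $X_\alpha$ to the Harder--Narasimhan filtration, with the last term repeated where necessary and with $l$ minimal. There are unique subbundles $E_i\subset E$ with $F_i=F\cap\pi_*E_i$. Let $\mathbf r^i,\mathbf d^i$ be the ranks and degrees of $E_i/E_{i-1}$.

Split each $V_p$ into consecutive coordinate subspaces according to the $\mathbf r^i$, so that $V=\bigoplus_iV^i$. Let $\lambda:\Gm\to A_1$ act on $V^i$ with weight $-i$. The parabolic subgroup $P_\lambda\subset A_1$ is the stabilizer of the flag $V^{\le i}:=V^1\oplus\dots\oplus V^i$, and $A_1$ acts transitively on flags of this kind. So we may move our point by $A_1$ until $\sigma$ is \emph{compatible} with the filtration, meaning that $\sigma(E_i|_D)=V^{\le i}$.

Let $\Omega'$ be the connected component of $\Omega^\lambda$ containing $\omega':=\lim_{t\to0}\lambda(t)\omega$, and let $\Omega^+$ be its attracting set. As $\Omega^+$ is $P_\lambda$-invariant, $\Omega'$ is independent of the choice made. We call $\tau=((\mathbf r^i,\mathbf d^i)_i,\Omega')$ the \emph{type} of the point.

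A type defines a datum on the disjoint union $X'$ of $l$ copies of $X$, with ranks $(\mathbf r^i)$ and degrees $(\mathbf d^i)$. We mark its ingredients with primes. The tensor product $J'\to J$ is a trivial fibration whose fibre is a product of factors of $J'$. So $B':=B\times_JJ'$ is $C$-generated. The group $A_1'$ is a connected subgroup of $A_1$ centralizing $\lambda$. So it acts admissibly on $\Omega'$, which maps equivariantly to $\Gr^\lambda=\Gr'$.

Consider any filtration $E_\bullet$ with these invariants, any compatible $\sigma$, and any $\omega\in\Omega^+$. The subspace $\Lambda(\omega')$ is the associated graded of $\Lambda(\omega)$ for the flag $V^{\le i}$. Hence
\begin{equation}\label{gr}
\text{the sheaf on $X'$ defined by }(\mr{gr}\,E,\mr{gr}\,\sigma,\omega')\text{ is }\mr{gr}(F\cap\pi_*E_\bullet).
\end{equation}
In particular, $\tau$ determines the Hilbert polynomials of the graded pieces on each $X_\alpha$.

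\emph{The stratification.} Fix $n$ and take $\mc Y_0$ as in Lemma \ref{approx}. Let $\mc Y_1\supset\mc Y_0\cup\mc Y^{ss}$ be the finite type open substack defined by a large upper bound on the maximal slope of $F$. Then $e(\mc Y_1)\le n$. Moreover, $\mc Y_1$ is a union of loci $\mc Y_\tau$, where $\mc Y_\tau$ consists of all points of $\mc Y$ of type $\tau$.

We check that these loci, with their reduced structures, stratify $\mc Y_1$, and that on each of them the $E_i$ form subbundles of the universal bundle. First stratify by the Harder--Narasimhan type of $F$. On each stratum the $F_i$ form families with flat quotients \cite{Nit}. The map $\pi_*E(-D)\to F/F_i$ has kernel $\pi_*E_i(-D)$ and a cokernel of finite length. Next stratify by these lengths. The cokernels become flat, so the images and kernels are flat and commute with base change. Thus the $E_i$ form families of subbundles, and their ranks and degrees are locally constant. After fixing these, the flag $\sigma(E_\bullet|_D)$ and the point $\omega$ define a morphism to
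\[(A_1/P_\lambda)\times\Omega=A_1\times_{P_\lambda}\Omega.\]
Pulling back the stratification by the subvarieties $A_1\times_{P_\lambda}\Omega^+$ gives the $\mc Y_\tau$.

\emph{The unstable strata.} Let $\tau$ be the type of an unstable point. The induction parameter of the associated datum is smaller, so $(\mc Y')^{ss}$ is $C$-generated. Let $\mc S\subset\mc Y_\tau$ be the locus where $\sigma$ is compatible. Then $A_1\times\mc S\to\mc Y_\tau$ is a $P_\lambda$-torsor.

By \eqref{gr} and the uniqueness of the Harder--Narasimhan filtration, $\mc S$ is the stack of all $(b,E_\bullet,\sigma,\omega)$ with $\sigma$ compatible and $\omega\in\Omega^+$ whose associated graded lies in $(\mc Y')^{ss}$. So $\mc S$ is obtained from $(\mc Y')^{ss}$ by pulling back the affine fibration $\Omega^+\to\Omega'$, and then choosing successive extensions of $E_i/E_{i-1}$ by $E_{i-1}$ with splittings along $D$.

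Such extensions are classified by the cohomology of $\mc Hom(E_i/E_{i-1},E_{i-1})(-D)$. Over a base $\mc X$ of finite type, this is computed by a complex of vector bundles $\mc K^0\to\mc K^1$, and the stack of extensions is $[\mc K^1/\mc K^0]$. The total space of $\mc K^1$ is an affine fibration both over this stack and over $\mc X$. By Lemma \ref{e}, $\mc S$ is $C$-generated, and hence so is $\mc Y_\tau$.

Removing the unstable strata from $\mc Y_1$ gives $e(\mc Y^{ss})\le n$. Since $n$ was arbitrary, the proposition follows.
\end{proof}

\section{Main Results}

From now on $X$ is connected and $C=\wt X$. We recall Simpson's construction \cite[\S1]{Sim}. Given $\Phi$, take $m\gg0$ and $N=\Phi(m)$. Every semi-stable $F$ with Hilbert polynomial $\Phi$ has $F(m)$ globally generated and $H^1(F(m))=0$. The pairs $(F,\kappa)$, with $\kappa:\mb C^N\cong H^0(F(m))$, form a variety $R$, and $R\to U_X(\Phi)$ is a good quotient by $\mr{PGL}_N$. Over the open locus of stable sheaves it is a torsor.

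\subsection{A smooth admissible parameter space}
We use two kinds of data. Each comes with a group $A_*$ acting admissibly on $\Omega$, and a dense open set $O\subset\Omega$.

\smallskip
(I) \emph{Varying determinant.} Take any $\mathbf r$ and $\mathbf d$, with $B=J$ and $A_*=A$. Let $\Omega$ be the component of $\Gr$ on which $\dim\Lambda_x=\max_{\pi(p)=x}\dim V_p$. Let $O$ be the open set where $\Lambda$ surjects onto every $V_p$. As $\Omega$ is homogeneous under a group containing $A$, it is admissible.

\smallskip
(II) \emph{Determinant $L$.} Take $r_j=r$ for all $j$, and let $\mathbf d$ be the degrees of $\pi^*L$. Trivialize $L$ along $\Sigma$. Let $B\subset J$ be the resulting point $\pi^*L$, and put $A_*=A_1$. Let $O\subset\Gr$ be the $A_1$-orbit of the image $\Lambda_0$ of $\mc O_X^r$ in $V$.

If $X$ has $\delta$ nodes, the open set in (I) consists here of graphs of isomorphisms, and is identified with $\GL_r^\delta$. The orbit $O$ is closed in it, being the preimage of a subtorus under the determinant. By the Bruhat decomposition, a Borel subgroup of $A_1$ has a dense orbit on $O$. Let $\Omega$ be a projective equivariant resolution of $\overline O$ which is an isomorphism over $O$. It is a spherical variety, so it has finitely many orbits \cite{Kno} and is admissible.

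\smallskip
In both cases $F$ has a constant Hilbert polynomial $\Phi$. Let $\wh Z\to\mc Y^{ss}$ be the $\GL_N$-torsor of bases $\kappa$, and put $Z:=[\wh Z/A_*]$. There is an equivariant morphism $Z\to R$. The scalars in $A_*$ act trivially on $\Omega$, so the scalars in $\GL_N$ act trivially on $Z$.

\begin{lem}\label{proj}
If non-empty, $Z$ is a smooth irreducible variety, projective over $R$.
\end{lem}

\begin{proof}
The stack $[\mc Y/A_*]$ is a bundle with fibre $\Omega$ over $\Bun$ in case (I), and over a fibre of $\Bun\to\Pic$ in case (II). This gives smoothness and irreducibility. It also shows that the stack in case (II) is projective over the corresponding stack in case (I). So we need only prove projectivity in case (I).

There $Z$ parametrizes a point of $R$ with inclusions $\pi_*E(-D)\subset F\subset\pi_*E$. These have no automorphisms, so $Z$ is an algebraic space of finite type. The quotient $F\to F/\pi_*E(-D)$ defines a morphism from $Z$ to a relative Quot scheme over $R$. It is injective on points, so it suffices to show that it is proper.

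Let $S$ be the spectrum of a discrete valuation ring, with closed point $0$. Let $\mc F'\subset\mc F$ be an $S$-point of the Quot scheme whose generic point lifts to $Z$. Both sheaves are flat with pure fibres, so they have depth $2$ at the closed points of their support. Away from the finite set $\Sigma\times\{0\}$, the sheaf $\mc F'$ is a module over $\pi_*\mc O_{C\times S}$. By the depth condition this structure extends uniquely. Hence $\mc F'=\pi_*\mc E(-D)$ for a vector bundle $\mc E$. For the same reason the inclusion $\mc F\to\pi_*\mc E$ extends uniquely. It is injective on the closed fibre, by purity. This verifies the valuative criterion.
\end{proof}

\begin{prop}\label{Zadm}
The $\mr{PGL}_N$-variety $Z$ is admissible.
\end{prop}

\begin{proof}
By Lemma \ref{adm}(1), it suffices to show that the variety $\wh Z$ is admissible for $\GL_N\times A_*$. Let $H$ be a reductive subgroup with $\wh Z^H\ne\emptyset$. Then $\mb C^N$ and the $V_p$ are $H$-modules. A point $(E,\sigma,\omega,\kappa)$ is fixed exactly when $\omega\in\Omega^H$ and $H$ acts on $E$ so that $\sigma$ and $\kappa$ are equivariant. Such an action is unique, and the same holds in families.

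Let $I$ be the set of irreducible representations occurring in $V$. Since $D$ meets each $C_j$, we have $E=\bigoplus_{\rho\in I}\rho\otimes E_\rho$. The rank $r_{\rho,j}$ of $E_\rho$ on $C_j$ is the multiplicity of $\rho$ in $V_p$, for any $p\in D\cap C_j$. Fix isomorphisms of $H$-modules $V_p\cong\bigoplus_\rho\rho\otimes\mb C^{r_{\rho,j}}$. An equivariant framing of $E$ is then the same as a framing of each $E_\rho$.

Fix also the degrees of the $E_\rho$ and a connected component $\Omega'$ of $\Omega^H$. These choices divide $\wh Z^H$ into finitely many open and closed pieces. To a non-empty piece we attach a datum on the disjoint union $X'$ of copies of $X$ indexed by $I$, as follows.

The homomorphism $(a_\rho)\mapsto\bigoplus1\otimes a_\rho$ maps $A_1'$ to $A_1$, and its image commutes with the image of $H$. So $A_1'$ acts admissibly on the smooth projective variety $\Omega'$. An $H$-invariant subspace $\Lambda$ has the form $\bigoplus\rho\otimes\Lambda_\rho$, which gives the morphism $\Omega'\to\Gr'$.

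In case (I) take $B'=J'$. In case (II) the determinant condition defines a fibre $B'$ of
\[J'\to J,\qquad(\mc M_\rho)\mapsto\bigotimes\mc M_\rho^{\otimes\dim\rho}.\]
This fibre is a translate of a closed subgroup of a semi-abelian variety. Each of its components is a torsor under a torus over an abelian variety, and the latter is isogenous to an abelian subvariety of a power of $\Jac(C)$. So $B'$ is $C$-generated.

We have $F=\bigoplus\rho\otimes F_\rho$, where $(F_\rho)$ is the sheaf on $X'$ given by this datum. The Hilbert polynomials of the $F_\rho$ are fixed by our choices. As the piece is non-empty, the $F_\rho$ have equal slopes, and $\chi(F_\rho(m))$ is the multiplicity $N_\rho$ of $\rho$ in $\mb C^N$. Hence $F$ is semi-stable if and only if every $F_\rho$ is, and the piece is a $\prod\GL_{N_\rho}$-torsor over $(\mc Y')^{ss}$. It is $C$-generated by Proposition \ref{HN} and Lemma \ref{e}(3).
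\end{proof}

\subsection{The motive and the Hodge conjecture}

\begin{thm}\label{main}
Let $U$ be $U_X(r,L)$ or an irreducible component of $U_X(\Phi)$. There is a smooth projective variety $\wt U$ with $M(\wt U)\in\tw C$ and a birational morphism $\wt U\to U$. It can be chosen to be an isomorphism over the locus of stable vector bundles.
\end{thm}

\begin{proof}
Suppose first that $U$ contains a stable sheaf, as $U_X(r,L)$ does by definition. Let $R_U\subset R$ be the closure of the preimage of the stable locus of $U$. We claim that one of the varieties $Z$ maps birationally onto $R_U$. On the dense open set $Z^\circ\subset Z$ where $\omega\in O$, we have $E=\pi^*F/\text{torsion}$. So $Z^\circ\to R$ is injective, and we only need to identify the image of $Z$.

For $U=U_X(r,L)$ we use (II). On $Z^\circ$ we may move $\Lambda$ to $\Lambda_0$. Then $F$ is obtained by gluing $E$ along $\sigma$, so it is a vector bundle with determinant $L$. Conversely, any such bundle arises from a framing along $\Sigma$ whose determinant is the chosen trivialization of $L$. Thus the image of $Z^\circ$ is the locus of vector bundles with determinant $L$. As $Z$ is irreducible and proper over $R$, its image is $R_U$.

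For a component of $U_X(\Phi)$ we use (I). At a node $x$ with preimages $p$ and $q$, a pure sheaf $F$ has completion
\[\wh{\mc O}_x^{\,a}\oplus\wh{\mc O}_p^{\,b}\oplus\wh{\mc O}_q^{\,c}\]
(see \cite[Huiti\`eme partie]{Ses}). Say $b\le c$. Enlarge $\pi^*F/\text{torsion}$ by allowing a simple pole at $p$ in the $b$ middle summands. Doing this at every node gives $E$ with $\pi_*E(-D)\subset F\subset\pi_*E$ and $\dim\Lambda_x=a+c$, as required in (I). So $R$ is the union of the countably many irreducible closed images of the varieties $Z$. Since $R_U$ is an irreducible component of $R$, it is one of these images. This proves the claim.

If a point of $Z$ maps to a vector bundle $F$, then $\pi^*F\subset E$, and comparing colengths gives $E=\pi^*F$. The point then lies in $Z^\circ$; in case (II) this uses that $O$ is closed in $\GL_r^\delta$. So $F\mapsto\pi^*F$ inverts $Z\to R_U$ over the locus of vector bundles. By equivariance, $Z\to R_U$ is an isomorphism over the preimage of a dense open set $U^\circ\subset U$ that consists of stable sheaves and contains all stable vector bundles in $U$.

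Choose a linearized ample line bundle on $Z$. By Propositions \ref{Zadm} and \ref{ss}, $Z^{ss}$ is admissible. By $(*)$, the quotient $Z^{ss}\git\mr{PGL}_N$ is projective over $U$ and isomorphic to it over $U^\circ$, where the action is free. Theorem \ref{res} now gives $\wt U$.

Finally, let $U$ be a component of $U_X(\Phi)$ without stable sheaves. Consider the direct sum morphisms $\prod_i\mr{Sym}^{m_i}U_i\to U_X(\Phi)$. Here the $U_i$ are distinct irreducible components of moduli spaces of the same slope, each containing a stable sheaf. The countably many images cover $U_X(\Phi)$, so one of them is $U$. That morphism is injective on the dense open set where every summand is stable and lies on only one component. Hence it is birational onto $U$.

Discard the factors for which $U_i$ is a point, and let $\wt U_i$ be as above. The group $\prod\mathfrak S_{m_i}$ acts generically freely on $\prod\wt U_i^{\,m_i}$. The fixed loci of its subgroups are products of powers of the $\wt U_i$, so the action is admissible. Applying Theorem \ref{res} to this action completes the proof.
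\end{proof}

Following Jannsen \cite{Jan}, the \emph{homological Hodge conjecture} for a possibly singular variety says that the Hodge classes in the lowest weight part $W_{-2i}$ of its Borel--Moore homology of degree $2i$ are algebraic, for all $i$.

\begin{cor}\label{hodge}
Let $\wt U\to U$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If all powers of $\Jac(C)$ satisfy the Hodge conjecture, then so do all powers of $\wt U$. In that case $U$ satisfies the homological Hodge conjecture.
\item If all powers of $\Jac(C)$ satisfy the generalized Hodge conjecture, then so do all powers of $\wt U$.
\item Both hypotheses hold if $C$ is very general, meaning that its components give a very general point of the product of their moduli spaces. The first holds for every $C$ with $\dim\Jac(C)\le3$.
\end{enumerate}
\end{cor}

\begin{proof}
The motive of $C$ is a sum of Tate motives and a summand of $M(\Jac(C))$. So the motive of any power of $\wt U$ is a summand of a sum of twists of motives of powers of $\Jac(C)$. Both conjectures pass to such summands \cite[\S4]{Ara}.

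By \cite[Proposition 8.2.5]{Del}, $H_{2i}(\wt U)$ surjects onto $W_{-2i}H_{2i}(U)$. Polarizable Hodge structures are semi-simple, so Hodge classes lift along this map. This gives the assertion on $U$.

For very general $C$, the Hodge group of $\Jac(C)$ is the product of the symplectic groups of the components. Hence $\Jac(C)$ is stably nondegenerate, with simple factors of type I. Hazama \cite{Haz} proved the generalized Hodge conjecture for all powers of such abelian varieties. On powers of an abelian variety of dimension at most $3$, the Hodge classes are generated by divisors \cite{MZ}.
\end{proof}

\begin{rem}
The recent preprint \cite{OAI} gives both conjectures for abelian varieties of CM type. Granting it, Corollary \ref{hodge} also applies whenever $\Jac(C)$ is of CM type.
\end{rem}

\subsection{Necessity of the hypothesis}

\begin{thm}\label{converse}
Let $X$ be irreducible. Suppose that for infinitely many $r$ there are a line bundle $L$ and a projective desingularization of $U_X(r,L)$ satisfying the Hodge conjecture. Then all powers of $\Jac(C)$ satisfy the Hodge conjecture.
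\end{thm}

\begin{proof}
By Corollary \ref{hodge}(3), we may assume that $C$ has genus $g\ge2$. Since $M(\Jac(C))\in\tw C$, it suffices to show for each $n$ that the Hodge classes in $H^1(C)^{\otimes n}\subset H^n(C^n)$ are algebraic. Put $w=n^2+2n$. Choose $r$, $L$ and a desingularization $U'$ as in the statement, with $r>n$ and $2(r-1)(g-1)>w$.

Let $\mc N$ be the stack of rank $r$ bundles $E$ on $C$ with an isomorphism $\det E\cong\pi^*L$, and let $\mc E$ be the universal bundle. By Atiyah and Bott \cite[\S\S2, 9]{AB}, $H^*(\mc N)$ is the free graded-commutative algebra on the K\"unneth components of $c_2(\mc E),\dots,c_r(\mc E)$. Let $p_i:C^n\times\mc N\to C\times\mc N$ be the projections. The algebraic class $\gamma=\prod_{i=1}^np_i^*c_{i+1}(\mc E)$ therefore induces an injection $H^1(C)^{\otimes n}\to H^w(\mc N)$. The complement of the stable locus $\mc N^s$ has codimension at least $(r-1)(g-1)$. So $H^w(\mc N)\to H^w(\mc N^s)$ is also injective.

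Let $\mc N'\to\mc N^s$ parametrize gluing isomorphisms $E_p\cong E_q$ at the nodes, with determinants prescribed by $L$. Joining each $p$ to $q$ by a path gives a section of this fibration on homotopy types. Hence pull-back to $\mc N'$ is injective on cohomology.

The glued bundles $F$ are stable. Indeed, for a subbundle $E'\subset E$ of rank $r'$, the sheaf $F\cap\pi_*E'$ has colength at least $r'\delta$ in $\pi_*E'$, with equality for $E'=E$. Thus $\mc N'$ is a $\mu_r$-gerbe over an open set $U^\circ\subset U_X(r,L)$, which is smooth by Theorem \ref{main}. A $\mu_r$-gerbe changes neither rational cohomology nor rational Chow groups. The preimage $U''$ of $U^\circ$ in $U'$ is proper and birational over $U^\circ$, so $H^w(U^\circ)\to H^w(U'')$ is injective.

Transport $\gamma$ to $C^n\times U''$, extend it to $C^n\times U'$ by taking closures, and compose with the algebraic K\"unneth projector onto $H^1(C)^{\otimes n}$. The resulting correspondence is injective on $H^1(C)^{\otimes n}$. By Poincar\'e duality, its transpose maps $H^*(U')$ onto $H^1(C)^{\otimes n}$. By semi-simplicity, each Hodge class in $H^1(C)^{\otimes n}$ is the image of a Hodge class on $U'$. The latter is algebraic by assumption, and the theorem follows.
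\end{proof}

\end{document}
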